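\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\pd{\partial}
\def\eps{\epsilon}
\def\sig{\sigma}
\def\kp{\kappa}
\def\lm{\lambda}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Lag{{\cal L}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\begin{document}
\begin{center}
\begin{Large}
{\bf Curved Solutions of the Companion and\\ Hamilton-Jacobi Equations for $p$-Branes}
\end{Large}
\\
\vspace{0.7cm}
Claude. Autonomous unpublished manuscript
\end{center}
\vspace{0.5cm}
\begin{abstract}
We study the joint solutions of the Companion and Hamilton-Jacobi equations for $n$ fields in $d$ Euclidean dimensions, which Fairlie and Ueno characterised by a divergence-free condition. Solutions with curved level sets are shown to exist exactly when $2\le n\le d-2$, and they can then be taken real analytic on the whole space. For two fields in four dimensions we classify the curved solutions having a translation symmetry; the entire analytic ones form two explicit families. In higher dimensions, the graph of any complex polynomial map is a level set of a rational solution without real poles.
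\end{abstract}

\section{Introduction}
A field equation can seldom be imposed together with a constraint which fixes the value of its Lagrangian. A harmonic function whose gradient has constant length, for instance, must be linear. This article concerns the many-field version of that pair of equations which arises for branes, and determines when it has more to offer.

Let $\phi^i$ be $n$ real fields on an open subset of the Euclidean space $\R^d$, $d>n$. The Companion Lagrangian of Baker and Fairlie \cite{bf} is
\be
\Lag=\sqrt{\det G^{ij}}\ ,\qquad G^{ij}=\phi^i_\mu\phi^j_\mu\ ,
\ee
with $\phi^i_\mu=\pd\phi^i/\pd x_\mu$. The condition that $\Lag$ be constant is the Hamilton-Jacobi (HJ) equation of a Dirac-Born-Infeld (DBI) brane with an $n$-dimensional worldvolume \cite{hn}. We scale the constant to one. Let $G_{ij}$ be the inverse of $G^{ij}$, and put $g_{\mu\nu}=\phi^i_\mu G_{ij}\phi^j_\nu$ and $P_{\mu\nu}=\delta_{\mu\nu}-g_{\mu\nu}$. The Companion and HJ equations then read
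\be
P_{\mu\nu}\phi^i_{\mu\nu}=0\ ,\qquad \Lag=1\ .
\label{sys}
\ee
Fairlie and Ueno \cite{fu} showed that the solutions of (\ref{sys}) are precisely the HJ solutions with $\pd_\mu g_{\mu\nu}=0$. They recovered the linear solution for $n=1$, and proposed the Companion equation as a source of HJ solutions for $n>1$.

We call the connected components of the level sets of $\phi$ {\it leaves}. A leaf is {\it curved} if it is not an open piece of an affine subspace. The implicit solutions given in \cite{fu} have no curved leaves, and there are reasons to expect rigidity. The system (\ref{sys}) is overdetermined, and it says that the leaves are minimal while $\det G^{ij}$ is constant. Di Scala and Ruiz-Hern\'andez \cite[Theorem 1.4]{dr} proved that if the whole matrix $G^{ij}$ is constant along minimal leaves, then the leaves are locally parallel affine subspaces.

The only earlier curved example that we know is implicit in the work of Lawson and Osserman \cite{lo}. Their minimal cone is a graph with constant volume element, so its translates solve (\ref{sys}) for $(d,n)=(7,3)$, away from a singular three-plane. Jost, Xin and Yang \cite{jxy} study this cone and ask whether an entire non-flat minimal graph can have constant volume element.

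We allow the shape of the leaves to vary. The simplest example found below has two fields in four dimensions,
\be
\phi^1=\log\frac{\rho}{\cosh x_3}\ ,\qquad
\phi^2=x_4-x_3\sqrt{\frac{\rho^2}{\cosh^2x_3}-1}\ ,\qquad
\rho=\sqrt{x_1^2+x_2^2}\ .
\label{cat}
\ee
It solves (\ref{sys}) in the region $\rho>\cosh x_3$, and its leaves are catenoids. There are also {\it entire} solutions, that is, solutions defined on all of $\R^d$. Our results are the following.

\medskip
(A) {\it The system (\ref{sys}) has a solution with a curved leaf if and only if $2\le n\le d-2$. For each such $(d,n)$ it has an entire real analytic solution whose leaves have nowhere vanishing second fundamental form.}

\medskip
(B) {\it Let $(d,n)=(4,2)$, and let $g_{\mu\nu}$ be invariant under the translations in one direction. On a dense open part of the region where their second fundamental form is non-zero, the leaves are given locally, up to a rigid motion, by (\ref{ans}), (\ref{model}) and (\ref{cases}) below. Up to similarities of $\R^4$ and field redefinitions, the entire real analytic solutions with this symmetry and a curved leaf are exactly the two one-parameter families of sections \ref{hel} and \ref{gra}.}

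\medskip
(C) {\it Every entire minimal graph whose volume element is a polynomial is a leaf of an entire solution in some higher dimension, all of whose leaves are similar to it. For the graph of a complex polynomial map, the fields can be taken to be rational functions without real poles.}

\medskip
The individual surfaces in (B) are of known types. They are deformations in $\R^4$ of the catenoid and the helicoid, together with entire graphs of the kind found by Osserman; see \cite{ho,os,lee}. The new points are that they fit together into solutions of (\ref{sys}), and that the symmetry leaves no other choice.

In the next section we restate (\ref{sys}) as a condition on a family of minimal submanifolds. Section 3 gives the negative half of (A), and shows that the only Euclidean DBI branes described by (\ref{sys}) are flat. The four-dimensional solutions are constructed in section 4, which completes (A). Statements (B) and (C) are derived in sections 5 and 6.

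\section{Geometrical Formulation}
\subsection{Notation}
Fields are smooth and satisfy $\Lag>0$. The leaves have dimension $r=d-n$. The matrices $P$ and $g$ are the orthogonal projections onto their tangent and normal spaces, so they are unchanged by a redefinition $\phi\to\phi'(\phi)$. The products $\cdot$ and $\times$ are extended bilinearly to complex vectors, and $|f|^2=f\cdot\bar f$.

\subsection{Minimal Leaves}
The normal and tangential parts of the divergence of $g$ are \cite{fu}
\be
\phi^i_\mu\,\pd_\lm g_{\lm\mu}=P_{\lm\mu}\phi^i_{\lm\mu}\ ,\qquad
P_{\nu\mu}\,\pd_\lm g_{\lm\mu}=P_{\nu\mu}\,\pd_\mu\log\Lag\ .
\ee
The Laplacian of the restriction of $\phi^i$ to a leaf is $P_{\lm\mu}\phi^i_{\lm\mu}+H_\mu\phi^i_\mu$, where $H$ is the mean curvature vector. It vanishes, because the restriction is constant. This gives the standard reading of the Companion equation as $H=0$. Hence $\pd_\lm g_{\lm\mu}=0$ exactly when the leaves are minimal and $\Lag$ is constant on each of them.

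\subsection{Jacobians}
Let $x=X(\xi,t)$ be a diffeomorphism onto an open subset of $\R^d$, where $\xi$ ranges over a domain in $\R^r$ and $t$ over a product of $n$ intervals. Denote its Jacobian by $J$, and the volume element of the submanifold $t={\rm const.}$ by $\Lambda\,d^r\xi$. The fields $t^i(x)$ have $\Lag=\Lambda/|J|$. A field redefinition multiplies $\Lag$ by the modulus of its Jacobian. Therefore {\it the submanifolds $t={\rm const.}$ are the leaves of a solution of (\ref{sys}) if and only if they are minimal and}
\be
J=m(t)\,\Lambda
\label{crit}
\ee
{\it for some function $m$.} When this holds, one may take $\phi^1=\int m\,dt^1$ and $\phi^i=t^i$ for $i>1$.

\section{DBI Branes vs. Companion Leaves}
Let $\phi$ solve (\ref{sys}). Applying $\pd_\mu\pd_\nu$ to $g_{\mu\lm}g_{\lm\nu}=g_{\mu\nu}$ and using the divergence-free condition, we find
\be
\pd_\nu g_{\mu\lm}\,\pd_\mu g_{\nu\lm}=0\ .
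\label{quad}
\ee
At a given point choose Cartesian axes so that $a,b$ label tangent directions to the leaf and $i,j$ label normal ones. Since $g^2=g$, the only non-zero components of $\pd_\mu g$ are the mixed ones. Put
\be
A^i_{ab}=-\pd_a g_{bi}\ ,\qquad \pd_i g_{ja}=B^a_{ij}+T^a_{ij}\ ,
\ee
with $B$ symmetric and $T$ antisymmetric in $i,j$. Here $A$ is the second fundamental form of the leaf, and is symmetric in $a,b$. The tensor $T$ is the Frobenius obstruction to integrating the normal spaces. Equation (\ref{quad}) becomes
\be
|A|^2+|B|^2=|T|^2\ .
\label{wal}
\ee
This is a special case of a formula of Walczak \cite{wa}.

For $n=1$ we have $T=0$, and so $A=0$. For $n=d-1$ the leaves are minimal curves, that is, straight lines. This proves that the condition $2\le n\le d-2$ in (A) is necessary.

In the HJ formulation the momentum tensor of a brane is equated to the Jacobian of the fields \cite{hn,fu}. A worldvolume described by $\phi$ is thus an $n$-dimensional submanifold orthogonal to the leaves. As is well known \cite{ka}, its existence requires an integrability condition besides the HJ equation. Along such a submanifold $\pd_ig_{ja}$ is its second fundamental form, so $T=0$ there, and (\ref{wal}) gives $A=B=0$. Hence {\it every Euclidean worldvolume described by a solution of (\ref{sys}) is flat, and none passes through a point where $A\neq0$}. The proposal of \cite{fu} does lead to new HJ solutions, as we now show, but it cannot lead to curved Euclidean branes.

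\section{Solutions in Four Dimensions}
\subsection{Holomorphic Ansatz}
Let $(d,n)=(4,2)$. We label the leaves by two real parameters $t,y$, use $w=u+iv$ as a co-ordinate on them, and set
\be
X(w,t,y)=\bigl(\re F(w,t),\ \re F_4(w,t)+y\bigr)\ ,
\label{ans}
\ee
where $F=(F_1,F_2,F_3)$ and $F_4$ are holomorphic in $w$. A prime will denote the derivative in the holomorphic co-ordinate, and a dot the derivative in $t$. Write $f=F'$ and $f_4=F_4'$. If $(f,f_4)\neq0$ and
\be
f\cdot f+f_4^2=0\ ,
\label{null}
\ee
then the leaves are conformally and harmonically parametrised, and so are minimal. Their second fundamental form vanishes exactly where $(f',f_4')$ is proportional to $(f,f_4)$. From $(f,f_4)=X_u-iX_v$ we obtain
\be
2\Lambda=|f|^2+|f_4|^2\ ,\qquad 2J=\im\bigl[(\dot F\times f)\cdot\bar f\,\bigr]\ .
\label{LJ}
\ee

Now take a complex constant $\ell\ne0$, a curve $\eps(t)$ in $\C\setminus\{\pm i\}$, and
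\be
(F,F_4)=\ell\,(\sig\cosh w,\ -i\sig\sinh w,\ w,\ \eps w)\ ,\qquad \sig^2=1+\eps^2\ .
\label{model}
\ee
Condition (\ref{null}) holds. Since $f_3=\ell$ is constant and $f'$ never vanishes, these surfaces have $A\neq0$ at every point. A direct calculation gives
\be
\dot F\times f=i\kp\,(f_1,f_2,\sig^2f_3)\ ,\qquad
\kp=-\ell\,\frac{\dot\sig}{\sig}=-\frac{\ell\,\eps\dot\eps}{1+\eps^2}\ .
\label{cross}
\ee
Substituting in (\ref{LJ}), we get $2J-2\Lambda\re\kp=|\ell|^2\re[\kp\eps(\eps-\bar\eps)]$, or
\be
J=\Lambda\re\kp-|\ell|^2\im\eps\,\im(\kp\eps)\ .
\label{key}
\ee
Moreover $\kp\eps=-\ell\dot W$, where $W=\eps-\arctan\eps$. The criterion (\ref{crit}) is therefore met, with $m=\re\kp$, provided that $\re\kp\neq0$ and
\be
{\rm (I)}\ \ \eps\ \mbox{is real}\ ,\qquad\mbox{or}\qquad
{\rm (II)}\ \ \im(\ell W)\ \mbox{is constant}\ .
\label{cases}
\ee
In either case $X$ is a local diffeomorphism, and a solution of (\ref{sys}) is
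\be
\phi^1=\re(\ell\log\sig)\ ,\qquad\phi^2=y\ .
\ee
Case (I) with $\ell=1$ and $\eps>0$ is the example (\ref{cat}).

\subsection{Level Curves}
The entire solutions come from case (II) with $\ell=-i$. Write $\eps=\beta+i\alpha$ and $\sig=a+ib$, and introduce the rotating co-ordinates
\be
p+iq=i\,(x_1+ix_2)\,e^{-ix_3}\ .
\ee
Then $(p,q,x_3,x_4)$ are global analytic co-ordinates on $\R^4$. Since $2(x_1+ix_2)=\ell\sig e^w+\overline{\ell\sig e^{-w}}$, the map $X$ becomes
\be
p=a\sinh u\ ,\quad q=b\cosh u\ ,\quad x_3=v\ ,\quad x_4=\alpha u+\beta v+y\ .
\label{pq}
\ee

Let $\Gamma_C$ be the level set $\re W=C$ in the half-plane $\beta>0$, with the principal branch of the arctangent. It is a regular analytic curve, because $dW/d\eps\ne0$ there. In a regular parametrisation of it $\kp\eps$ is real and non-zero. As $\beta>0$, the condition $\re\kp\neq0$ is automatic.

In this half-plane
\be
2\re\arctan\eps=\arg\,(1-|\eps|^2+2i\beta)\in(0,\pi)\ .
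\label{arg}
\ee
On the interval $I_C=(C,C+\pi/2)$ define
\be
\tau=\tan(\beta-C)\ ,\qquad U(\beta)=\tau^{-1}+\beta\ ,\qquad V(\beta)=\tau-\beta\ .
\ee
We have $dU/d\beta=-\tau^{-2}$ and $dV/d\beta=\tau^2$. Thus $U$ decreases from $+\infty$ to $C+\pi/2$, and $V$ increases from $-C$ to $+\infty$. By (\ref{arg}), a point of the half-plane lies on $\Gamma_C$ exactly when $\beta\in I_C$ and $1-|\eps|^2=\beta(\tau^{-1}-\tau)$. This is the first of the relations
\be
\alpha^2=UV\ ,\qquad a^2=\beta U\ ,\qquad b^2=\beta V\ ,\qquad ab=\alpha\beta\ .
\label{rel}
\ee
The others follow from $\sig^2=\beta(U-V)+2i\alpha\beta$. We choose the root with $a>0$.

\subsection{Helicoidal Solutions}\label{hel}
Suppose that $C>0$. Then $V$ has a single zero $\beta_0\in I_C$. On $[\beta_0,C+\pi/2)$ the function $\beta V$ has positive derivative, and it increases from $0$ to $\infty$. So $b^2=\beta V$ defines $\beta$ as an analytic function of $b\in\R$. The functions $a=\sqrt{\beta U}>0$ and $\alpha=ab/\beta$ are then analytic too, and $t=b$ is a regular parameter on the whole of $\Gamma_C$.

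We check that (\ref{pq}) is a diffeomorphism of $\R^4$. Since $a>0$, the variables $(u,v,b,y)$ may be exchanged globally for $(p,x_3,b,x_4)$. It remains to solve
\be
q=b\,\sqrt{1+p^2/a(b)^2}
\label{impl1}
\ee
for $b$. The derivative of the right-hand side in $b$ never vanishes, because $J\ne0$. That side also tends to $\pm\infty$ as $b\to\pm\infty$. Hence there is a unique solution $b(p,q)$, and it is analytic. The fields
\be
\phi^1=\arctan\frac ba\ ,\qquad
\phi^2=x_4-\beta x_3-\alpha\,{\rm arsinh}\,\frac pa
\label{helsol}
\ee
form an entire analytic solution of (\ref{sys}), with $A\neq0$ everywhere. Its leaves are properly embedded copies of $\R^2$. Those with $b=0$ are ordinary helicoids in the hyperplanes $x_4=\beta_0x_3+y$.

For general $2\le n\le d-2$, we adjoin $n-2$ Cartesian co-ordinates as further fields, and $d-n-2$ co-ordinates on which no field depends. Both equations in (\ref{sys}) are preserved, and (A) is proved.

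\subsection{Graph Solutions}\label{gra}
Suppose that $-\pi/2<C<0$. Now $U$ and $V$ are positive throughout $I_C$. The leaves (\ref{pq}) fill only part of the space, and we complete them by letting $\beta$ range over all of $I_C$. Consider the equation
\be
\beta+\frac{p^2}{U(\beta)}-\frac{q^2}{V(\beta)}=0\ .
\label{impl2}
\ee
The derivative of its left-hand side in $\beta$ is at least one. That side has a negative limit at the lower end of $I_C$ and a positive limit at the upper end. So (\ref{impl2}) defines an analytic function $\beta(p,q)$ on $\R^2$. The vector field
\be
Z=\frac qV\,\pd_p+\frac pU\,\pd_q
\ee
preserves $\beta$. Its orbits therefore solve linear equations with constant coefficients, and its flow $Z_s$ exists for all $s$. Define two fields by
\be
\psi(x)=Z_{\beta x_3-x_4}(p,q)\ .
\ee
The map $x\mapsto(\psi,x_3,x_4)$ is an analytic diffeomorphism of $\R^4$, with inverse given by $(p,q)=Z_{x_4-\beta(\psi)x_3}(\psi)$. Each level set of $\psi$ is thus an entire graph over the $(x_3,x_4)$-plane. The translations in $x_4$ permute these graphs.

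On a surface (\ref{pq}) with $\eps\in\Gamma_C$, the relations (\ref{rel}) show that (\ref{impl2}) holds with $\beta=\re\eps$. They also give
\be
\pd_u(p,q)=\Bigl(\frac ab\,q,\ \frac ba\,p\Bigr)=\alpha Z\ .
\ee
Hence $\psi=Z_{-y}(0,b)$ is constant on that surface. The projection $g$ of $\psi$ is therefore divergence-free on an open set, and by analyticity it is so everywhere. By section 2, a redefinition turns $\psi$ into an entire analytic solution of (\ref{sys}). Its leaves include the curved surfaces (\ref{pq}) and the plane $p=q=0$.

\section{Classification of Translation Invariant Solutions}
We turn to (B). Let $\phi$ solve (\ref{sys}) with $(d,n)=(4,2)$ and $\pd_4g_{\mu\nu}=0$. For the local statement it suffices to find the stated form somewhere in each non-empty open set on which $A\neq0$. We may therefore shrink the domain freely in sections \ref{red}--\ref{loc}.

\subsection{Reduction to Linear Relations}\label{red}
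If the $x_4$ direction were tangent to an open piece of a leaf, that piece would be a minimal cylinder over a curve, and so flat. We may thus assume that this direction is nowhere tangent. The leaves then project to a foliation of a domain in $\R^3$ by surfaces, which we label by $t$.

On each leaf, a suitable Cartesian co-ordinate and its harmonic conjugate give a conformal co-ordinate $w$, depending smoothly on $t$. So the leaves have the form (\ref{ans}), (\ref{null}). The factor $m$ in (\ref{crit}) is independent of $y$, and we reparametrise $t$ to make $J=\Lambda$. This equation is unaffected by $t$-dependent holomorphic changes of $w$.

Put $k=-i\dot F\times f-f$. By (\ref{LJ}), $J=\Lambda$ means $\re(k\cdot\bar f)=|f_4|^2$. As in Calabi's rigidity arguments \cite{ca}, we polarise this identity. For independent points $w,z$,
\be
k(w)\cdot\overline{f(z)}+f(w)\cdot\overline{k(z)}=2f_4(w)\overline{f_4(z)}\ .
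\label{pol}
\ee
Fix $t$, and let ${\cal H}$ be the complex span of the functions $f_1,f_2,f_3$. Take any linear functional on holomorphic functions which annihilates ${\cal H}$. Applying it to (\ref{pol}) in $w$, and its conjugate in $z$, shows that it annihilates $f_4$. Applying it in $w$ alone then shows that it annihilates $k\cdot\overline{f(z)}$ for each $z$. Consequently
\be
f_4\in{\cal H}\ ,\qquad (\dot F\times f)\cdot\bar c\in{\cal H}
\label{span}
\ee
for every vector $c$ in the span of the values of $f$. Since $A\ne0$, the direction of $(f,f_4)$ is not constant, so $\dim{\cal H}\geq2$.

Below we use $t$-dependent frames $\nu,\bar\nu,N$ of $\C^3$, in which $N$ is a real unit vector, $\nu\cdot\nu=\nu\cdot N=0$ and $\nu\cdot\bar\nu=1$. The phase of $\nu$ can always be chosen so that, for some complex $\omega(t)$,
\be
\dot\nu=\omega N\ ,\qquad \dot N=-\bar\omega\nu-\omega\bar\nu\ .
\label{frame}
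\ee

\subsection{The Degenerate Case}
Suppose that $\dim{\cal H}=2$ on an interval of $t$. The values of $(f,f_4)$ then span a plane in $\C^4$. This plane contains infinitely many null directions, so it is totally null. Such a plane has a basis $(\nu,0)$, $(N,i)$, with a frame as above. After a change of the co-ordinate $w$ we have
\be
F=w\nu+\eta N+F_0(t)\ ,\qquad f_4=i\eta'\ ,\qquad {\cal H}={\rm span}(1,\eta')\ ,
\ee
where $\eta$ is holomorphic in $w$ and $\eta'$ is not constant. By (\ref{frame}),
\be
\dot F=(c_1-\bar\omega\eta)\,\nu+(c_2-\omega\eta)\,\bar\nu+(c_3+\omega w+\dot\eta)\,N\ ,
\ee
with $c_j$ depending only on $t$. Taking $c=N$ and $c=\nu$ in (\ref{span}) gives
\be
c_2-\omega\eta\in{\cal H}\ ,\qquad
(c_1-\bar\omega\eta)\,\eta'-c_3-\omega w-\dot\eta\in{\cal H}\ .
\label{two}
\ee

If $\omega\neq0$ on a subinterval, the first relation forces $\eta=\eta_0+\eta_1e^{\mu w}$, with coefficients smooth in $t$ and $\mu\eta_1\neq0$. The second expression then contains $-\bar\omega\mu\eta_1^2e^{2\mu w}$. All its other terms, and all elements of ${\cal H}$, are combinations of $1,w,e^{\mu w},we^{\mu w}$. This is impossible, so $\omega=0$.

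But then $(\dot F\times f)\cdot N$ is independent of $w$, and $(\dot F\times f)\cdot\bar f$ is a combination of $1,\eta',\overline{\eta'}$. So $J$ is harmonic in $w$, whereas $2\Lambda=1+2|\eta'|^2$ is not. This contradiction allows us to assume that $\dim{\cal H}=3$.

\subsection{Local Form}\label{loc}
By (\ref{span}) there are now a vector $\gamma(t)$ and a matrix $K(t)$ with $f_4=\gamma\cdot f$ and $k=Kf$. Equation (\ref{pol}) becomes
\be
K+K^\dagger=2\bar\gamma\gamma^T\ .
\label{herm}
\ee
Put $S=1+\gamma\gamma^T$. We have $f^TSf=0$ by (\ref{null}), and $f^T(1+K)f=0$ by the definition of $k$. The projective curve defined by $f$ is not contained in a line. It therefore lies on only one conic, which is non-singular. Hence $S$ is invertible, and for some scalar $\kp(t)$
\be
1+\tfrac12(K+K^T)=\kp S\ .
\label{sym}
\ee
Evaluating (\ref{sym}) on a real vector $x$, taking real parts and using (\ref{herm}), we find
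\be
|x|^2+|\gamma\cdot x|^2=|x|^2\re\kp+\re\bigl[\kp(\gamma\cdot x)^2\bigr]\ .
\ee
Some real $x\neq0$ has $\gamma\cdot x=0$, so $\re\kp=1$. Then $|z|^2=\re(\kp z^2)$ for all $z\in\gamma\cdot\R^3$. This cannot hold for both $z$ and $iz$ unless $z=0$. Thus $\gamma=\eps N$, with $\eps$ complex and $N$ a real unit vector. On a subinterval we can choose both smoothly, with $N$ constant if $\gamma$ vanishes identically. We put $\sig^2=\det S=1+\eps^2\neq0$.

The right-hand side of (\ref{herm}) is now real, and hence so is $K-K^T$. The antisymmetric part of $K$ is therefore the cross product with a real vector. It can be removed by adding to $F$ an imaginary vector depending only on $t$, which does not alter $X$. We are left with
\be
\dot F\times f=i\kp Sf\ .
\label{flow}
\ee

To integrate this, complete $N$ to a frame (\ref{frame}) with $\nu\times\bar\nu=iN$, so that $N\times\nu=i\nu$. The conic $f^TSf=0$ is parametrised by
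\be
\Xi(\zeta)=\sig\bigl(\zeta^2\nu-\tfrac12\bar\nu\bigr)+\zeta N\ ,\qquad \Xi'\times\Xi=-iS\,\Xi\ .
\ee
We use $\zeta$ as the conformal co-ordinate. Then $f=\varrho\,\Xi$, and (\ref{flow}) gives $\dot F=-\kp\Xi'+\lm\Xi$, for some scalar functions $\varrho,\lm$. With $\chi=\lm'-\dot\varrho$, the compatibility condition $\dot f=(\dot F)'$ reads $\varrho\dot\Xi=-\kp\Xi''+\lm\Xi'+\chi\Xi$. Its components along $\bar\nu$, $N$ and $\nu$ are
\begin{align}
\varrho\,(\dot\sig+2\omega\zeta)&=\sig\chi\ ,\nonumber\\
\varrho\,\sig\,(\omega\zeta^2-\tfrac12\bar\omega)&=\lm+\zeta\chi\ ,\label{comp}\\
\varrho\,(\dot\sig\zeta^2-\bar\omega\zeta)&=-2\kp\sig+2\sig\zeta\lm+\sig\zeta^2\chi\ .\nonumber
\end{align}
Eliminating $\lm$ and $\chi$, we obtain
\be
\varrho\,\zeta\,\bigl[\eps^2(2\omega\zeta^2-\bar\omega)-2\dot\sig\zeta\bigr]=2\kp\sig\neq0\ .
\label{rho}
\ee
In particular $\eps$ cannot vanish on an interval, and we may assume $\eps\neq0$. By (\ref{rho}) and (\ref{comp}), the functions $\varrho,\chi,\lm$ are rational in $\zeta$, and hence so are $f$ and $\dot F$. It follows that $\dot f=(\dot F)'$ has no residues.

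If $\omega\neq0$ on a subinterval, then $f$ has a simple pole at $\zeta=0$, whose residue is a non-zero multiple of $\bar\nu$. This residue must be independent of $t$, which contradicts $\dot{\bar\nu}=\bar\omega N$. So $\omega=0$, and the frame is constant. Now (\ref{rho}) gives $\varrho=\ell/\zeta^2$ with $\ell=-\kp\sig/\dot\sig\ne0$. The residue of $f$ at $\zeta=0$ is $\ell N$, so $\ell$ is constant as well.

Rotate the axes to make $\nu=(1,-i,0)/\sqrt2$ and $N=(0,0,1)$, and put $\zeta=e^w/\sqrt2$. Integration gives (\ref{model}), up to additive functions of $t$. The one in $F$ is constant, by comparison of (\ref{flow}) with (\ref{cross}), and is removed by a translation. The one in $F_4$ is absorbed in $y$. Finally, (\ref{key}) with $J=\Lambda$ and $\re\kp=1$ gives $\im\eps\,\im(\kp\eps)=0$. So (I) or (II) holds on a subinterval, and the local part of (B) is proved.

\subsection{Entire Solutions}
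Suppose in addition that $\phi$ is entire and analytic, with a curved leaf. On some open set its leaves have the form just found. There $\eps$ traces an arc of a regular analytic curve, which we reparametrise analytically. We first show that {\it $\re\kp\neq0$ along every continuation of this arc as a regular analytic curve in $\C\setminus\{\pm i\}$}.

Along such a continuation the map $X$ is defined for all $w$ and $y$. By analyticity $\phi\circ X$ remains independent of $w$, and $J=\Lambda\re\kp$ continues to hold. For any given $t$ the surface is curved, so we can choose $w$ where the $x_4$ direction is not tangent to it. Near the corresponding point of $\R^4$, the complexified tangent planes of the leaves contain two smooth fields of null lines. One of them is spanned along $X$ by $(f,f_4)$. Let $E(x)$ be the ratio of the fourth to the third component on this line. Then $E\circ X=\eps(t)$. Thus $dE$ annihilates the independent vectors $X_u,X_v,X_y$, but not $X_t$. Hence $J\neq0$, as required.

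Since $\kp=0$ at $\eps=0$, this excludes case (I). In case (II) $\kp\eps$ is real, so $\re\kp$ would vanish at any point of the imaginary axis. No continuation can therefore meet that axis. Reflecting $x_4$ if necessary, we may suppose that $\re\eps>0$.

Follow the curve in this half-plane by solving $\dot W=\bar\ell$ on a maximal interval. Suppose that the interval had a finite end. Towards that end $W$ converges, so $\eps$ stays away from $\pm i$ and $\infty$. It must then accumulate at some other point $\eps_*$ of the imaginary axis. Near $\eps_*$ the function $W$ extends holomorphically, and $W-W(\eps_*)$ equals $z$ or $z^3$ in a suitable local co-ordinate $z$. The curve is thus a ray running into $z=0$. It continues through that point as a straight line, which has just been ruled out.

So $W$ traces a complete straight line with direction $\bar\ell$. By (\ref{arg}), $\re W>-\pi/2$ throughout the half-plane, and hence $\ell$ is imaginary. After a dilation, and $x\to-x$ if necessary, we have $\ell=-i$. A rotation by $\pi$ in the $(x_1,x_2)$-plane changes the sign of $\sig$, so we may take $a>0$.

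The curve is now a component of $\Gamma_C$ for some $C>-\pi/2$. For $C=0$ the two components are $\alpha=\pm\sqrt{UV}$, $0<\beta<\pi/2$. Both run into $\eps=0$ as $\beta\to0$, with $W$ bounded, so this value is excluded. For the remaining values, $g_{\mu\nu}$ agrees on an open set with that of the solution in section \ref{hel} or \ref{gra}. By analyticity the two agree everywhere, and so have the same leaves. This completes the proof of (B).

\section{Solutions with a Prescribed Leaf}
With more fields there is far more freedom. Let $\Sigma$ be the graph of a smooth map $h:\R^r\to\R^s$. Suppose that $\Sigma$ is minimal, and that its volume element
\be
\Lambda_0(\xi)=\sqrt{\det(1+Dh^TDh)}
\ee
is a polynomial. We use the theorem of Valiant \cite{va} that every real polynomial is the determinant of a square matrix whose entries are real affine functions of the variables. Choose such a matrix $M(\xi)$, of size $k$ say, with $\det M=\Lambda_0$. For $t\in\R^k$ write
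\be
M(\xi)\,t=M(0)\,t+Q(t)\,\xi\ ,
\ee
where the $k\times r$ matrix $Q$ is linear in $t$.

For $(\xi,\eta)\in\R^r\times\R^s$, let $R_t(\xi,\eta)$ be the vector which lists all the quantities
\be
Q_{ja}\xi_b-Q_{jb}\xi_a\ \ (a<b)\ ,\qquad \eta_l\ ,\qquad Q_{ja}\eta_l\ .
\ee
It is linear in $(\xi,\eta)$. Lagrange's identity, applied to each row of $Q$, gives
\be
|\xi|^2+|Q\xi|^2+|R_t(\xi,\eta)|^2=c(t)^2\,\bigl(|\xi|^2+|\eta|^2\bigr)\ ,\qquad
c^2=1+\sum_{j,a}Q_{ja}^2\ .
\label{sim}
\ee
With $y$ a vector of the same size as $R_t$, define
\be
X(\xi,t,y)=\bigl(\xi,\ M(\xi)\,t,\ R_t(\xi,h(\xi))+y\bigr)\ .
\label{tri}
\ee
This map is block triangular, and $\det M\geq1$. It is therefore a diffeomorphism of the whole space, with $J=\Lambda_0$.

By (\ref{sim}), the leaf with given $(t,y)$ is the image of $\Sigma$ under a similarity of ratio $c(t)$. So it is minimal, with $\Lambda=c^r\Lambda_0$, and for $t=0$ it is congruent to $\Sigma$. The criterion (\ref{crit}) holds with $m=c^{-r}$. An entire solution of (\ref{sys}) is given by the fields $t$ and $y$, with one component of $y$ multiplied by $c(t)^{-r}$.

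If $h$ is a complex polynomial map, then $\Sigma$ is a complex submanifold and so is minimal. Its volume element is the polynomial $\det(1+h'^{\dagger}h')$, where $h'$ is the complex Jacobian matrix. For example, $h(z)=z^2/2$ with $z=\xi_1+i\xi_2$ has
\be
\Lambda_0=1+\xi_1^2+\xi_2^2=
\det\begin{pmatrix}1&\xi_1&\xi_2\\-\xi_1&1&0\\-\xi_2&0&1\end{pmatrix}\ .
\ee
For any such $h$ the inverse of (\ref{tri}) is rational, with powers of $\Lambda_0$ as denominators. Since $r$ is even, $c^r$ is a positive polynomial in $t$. The fields are thus rational and have no real poles, which proves (C). They cannot be made polynomial when $\Sigma$ is curved. Indeed $\Lag^2$ is the sum of the squares of the $n\times n$ Jacobians of $\phi$, so for a polynomial solution these Jacobians are constant and the leaves are parallel affine subspaces.

\vspace{7mm}

The classification (B) assumes a translation symmetry, and we do not know whether four dimensions admit curved solutions without one. Nor do our examples decide the question of \cite{jxy}, which in the present language asks for an entire curved solution whose leaves are all translates of a single graph. In Minkowski space the terms of (\ref{wal}) are no longer of definite sign, so the argument of section 3 does not restrict the branes there.

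\begin{thebibliography}{99}
\bibitem{bf} L.M. Baker and D.B. Fairlie, `Companion Equations for Branes', J. Math. Phys. {\bf 41} (2000) 4284--4292; `Hamilton-Jacobi equations and Brane associated Lagrangians', Nucl. Phys. {\bf B596} (2001) 348--364.
\bibitem{hn} Y. Hosotani and R. Nakayama, `The Hamilton-Jacobi equations for strings and $p$-branes', Mod. Phys. Lett. {\bf A14} (1999) 1983.
\bibitem{fu} D.B. Fairlie and T. Ueno, `Covariant Formulation of Field Theories associated with $p$-Branes', hep-th/0011076.
\bibitem{dr} A.J. Di Scala and G. Ruiz-Hern\'andez, `Minimal helix submanifolds and Minimal Riemannian foliations', arXiv:1504.03748.
\bibitem{lo} H.B. Lawson and R. Osserman, `Non-existence, non-uniqueness and irregularity of solutions to the minimal surface system', Acta Math. {\bf 139} (1977) 1--17.
\bibitem{jxy} J. Jost, Y.L. Xin and L. Yang, `Submanifolds with constant Jordan angles', arXiv:1502.02797.
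\bibitem{ho} D.A. Hoffman and R. Osserman, `The geometry of the generalized Gauss map', Mem. Amer. Math. Soc. {\bf 28}, no. 236 (1980).
\bibitem{os} R. Osserman, {\it A Survey of Minimal Surfaces}, 2nd ed., Dover (1986).
\bibitem{lee} H. Lee, `Minimal surfaces in $\R^4$ foliated by conic sections and parabolic rotations of holomorphic null curves in $\C^4$', arXiv:1702.06047; `Minimal surface system in Euclidean four-space', arXiv:1706.05751.
\bibitem{wa} P.G. Walczak, `An integral formula for a Riemannian manifold with two orthogonal complementary distributions', Colloq. Math. {\bf 58} (1990) 243--252.
\bibitem{ka} H.A. Kastrup, `Canonical theories of Lagrangian dynamical systems in physics', Phys. Rep. {\bf 101} (1983) 1--167.
\bibitem{ca} E. Calabi, `Isometric imbedding of complex manifolds', Ann. of Math. {\bf 58} (1953) 1--23.
\bibitem{va} L.G. Valiant, `Completeness classes in algebra', Proc. 11th ACM Symposium on Theory of Computing (1979) 249--261.
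\end{thebibliography}
\end{document}
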